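\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
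\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Transcendental MMP and Algebraic Subvarieties]{Transcendental Minimal Model Program and Algebraic Subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in the minimal model program for a compact K\"ahler generalized klt pair $(X,B+\bbeta)$, the nef part only has to be big on the algebraic subvarieties, not of general type, that pass through a very general point. Under this hypothesis the program with scaling terminates, and the null curves of a nef adjoint class can be contracted. In particular, no bigness is needed if $X$ is not covered by curves. We use the recent K\"ahler abundance theorem, and we assume the SYZ conjecture for the singular non-projective symplectic factors of $X$, if there are any.
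\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact K\"ahler manifold. The transcendental base-point-free conjecture \cite[Conjecture 1.2]{FT18} predicted that a nef $(1,1)$ class $\alpha$ is semiample whenever $\alpha-K_X$ is nef and big. Das and Hacon \cite{DH24} proved it for projective $X$, together with the minimal model program for projective generalized klt pairs $(X,B+\bbeta)$ with $B+\bbeta_X$ big. Hacon and Xie \cite{HX26} have since proved both statements for all compact K\"ahler varieties.

Much less is known without bigness. For $\bbeta=0$ see \cite{OAIa}, \cite{HW26} and \cite{HL26}, and for nef parts given by $\Q$-divisors see \cite{OAIb} and \cite{OAIc}. For an arbitrary nef class, termination with scaling is recorded as an open problem in \cite{HW26}.

The proof in \cite{DH24} rests on the observation that a class of degree zero on every curve is invisible to the minimal model program. A non-projective manifold may have very few curves, so this suggests the following.

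\begin{question}
Is it enough for $\bbeta$ to be big along the algebraic part of $X$?
\end{question}

Let us make this precise. We write $\theta\approx\theta'$ if two real $(1,1)$ classes have the same degree on every curve, and we call $\theta$ \emph{curve-trivial} if $\theta\approx0$. A subvariety is \emph{algebraic} if it is Moishezon.

\begin{definition}\label{d-algbig}
A nef class $\beta$ on a compact K\"ahler manifold $W$ is \emph{algebraically big} if the following holds. Let $F$ be a positive-dimensional algebraic subvariety through a very general point of $W$, not of general type. Then on a projective resolution of $F$ we have $\beta\approx D$ for some big $\R$-divisor $D$.
\end{definition}

This notion is invariant under pullback by modifications, so it applies to the nef part of a generalized pair. A nef and big class is algebraically big \cite[\S2.2]{DH24}. If $W$ is not covered by curves, then \emph{every} nef class is algebraically big, including $0$.

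The symplectic factors of $X$ are defined in \S\ref{s-factors}. We say that $X$ \emph{satisfies SYZ} if every nef rational class on a non-projective symplectic factor of $X$ is semiample. Our main result is the following.

\begin{theorem}\label{t-main}
Let $(X,B+\bbeta)$ be a strongly $\Q$-factorial compact K\"ahler generalized klt pair. Assume that $\bbeta$ is algebraically big and that $X$ satisfies SYZ. Then we can run the $(K_X+B+\bbeta_X)$-MMP with scaling of a K\"ahler class, and it terminates. Moreover:
\begin{enumerate}
\item if $K_X+B+\bbeta_X$ is pseudo-effective, the program ends with a minimal model $X'$, and there are a contraction $g:X'\to Z$ and a K\"ahler class $\omega_Z$ such that $K_{X'}+B'+\bbeta_{X'}\approx g^*\omega_Z$;
\item otherwise, it ends with a Mori fiber space.
\end{enumerate}
\end{theorem}

In (1), the morphism $g$ contracts exactly the curves on which the adjoint class vanishes. The relation $\approx$ cannot be improved to an equality, and the hypothesis on $\bbeta$ cannot be omitted (Remark \ref{r-sharp}). We deduce Theorem \ref{t-main} from \cite{HX26} and the following positivity statement, which is where the work lies.

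\begin{theorem}\label{t-big}
Let $W$ be a compact K\"ahler manifold satisfying SYZ, and $\beta$ an algebraically big nef class. Then $K_W+t\beta+\delta$ is big for some $t>0$ and some curve-trivial class $\delta$.
\end{theorem}

For $\beta=0$ this says that the non-algebraic directions of a K\"ahler manifold behave like directions of general type. For instance, a manifold which satisfies SYZ and is not covered by curves has a unique canonical model of the same dimension, whatever its Kodaira dimension is (Theorem \ref{t-canonical}).

The results fall short of a complete answer in one respect: I have not been able to remove the SYZ hypothesis. Conjecturally it always holds. It holds if $X$ is projective, has maximal Albanese dimension, or has dimension at most $3$. More generally, it holds if each non-projective symplectic factor is smooth or has negative definite N\'eron--Severi group (see \S\ref{s-factors}). The proofs also depend on the recent preprints \cite{HX26}, \cite{OAIa} and \cite{HL26}, through Theorems \ref{t-HX} and \ref{t-good}. For projective $X$ nothing is added to the argument of \cite{DH24}.

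On a projective variety, curve-trivial classes are supplied by the Graf--Kirschner decomposition \cite{GK20}. There is no such decomposition in general, and a class on one fiber of a fibration need not come from a class that vanishes on all curves of the total space. We construct the classes we need in two ways.

For torus factors we use harmonic $1$-forms with values in a polarizable variation of Hodge structure built from the monodromy. This adapts an idea of Deligne \cite{Del87}; the resulting $(1,1)$ forms are analogues of Betti forms.

For symplectic and projective factors we show that the Hodge group gives rise to a semigroup which preserves the nef cone and all degrees on curves. This uses the theorem of Demailly and P\u aun \cite{DP04}, and is related to the questions of Oguiso and Peternell on the dual K\"ahler cone \cite{OP04}. The Morse inequality then passes from one fiber to the total space. The underlying picture of a K\"ahler manifold as built from projective varieties, tori and symplectic varieties is due to Fujiki and Campana; see \cite{Cam81} and \cite{Cam26}.

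\section{Preliminaries}

Varieties are irreducible, and a class on a normal compact variety means an element of $H^{1,1}_{\rm BC}$ unless stated otherwise. We write $\theta\geq\theta'$ if $\theta-\theta'$ is pseudo-effective. Pullbacks are often omitted from the notation. A \emph{fibration} is a surjective morphism with connected fibers. \emph{Very general} means outside a countable union of proper subvarieties.

\begin{lemma}\label{l-descent}
\begin{enumerate}
\item If $g:X'\to X$ is a bimeromorphic morphism of compact K\"ahler varieties with rational singularities, then $g^*$ identifies the curve-trivial classes on $X$ with those on $X'$.
\item Let $\pi:W'\to W$ be a generically finite surjective morphism of compact K\"ahler manifolds. If $\pi^*\theta+\delta'$ is big for some $\delta'\approx0$, then $\theta+\delta$ is big for some $\delta\approx0$.
\end{enumerate}
\end{lemma}

\begin{proof}
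(1) By \cite[Lemma 3.3]{HP16}, a class in $H^{1,1}_{\rm BC}(X')$ or $H^2(X',\R)$ which vanishes on the contracted curves is a pullback. By Hironaka's Chow lemma, every curve in $X$ is the image of a curve in $X'$.

(2) Passing to an equivariant resolution of a Galois closure, we may assume that a finite group $G$ acts on $W'$ and that $W'/G\to W$ is bimeromorphic. After averaging, $\delta'$ is $G$-invariant, so it comes from $H^2(W'/G,\R)$. As in (1), $\delta'=\pi^*\delta$ for some $\delta\in H^2(W,\R)$ vanishing on all curves. Then $\delta$ has type $(1,1)$ and $\theta+\delta$ is big, because this is true after pullback.
\end{proof}

We use the following form of the Morse inequality.

\begin{theorem}[{\cite{Pop16}}]\label{t-morse}
If $\theta,\omega$ are nef classes on a compact K\"ahler $n$-fold and $\theta^n>n\,\theta^{n-1}\cdot\omega$, then $\theta-\omega$ is big.
\end{theorem}

\subsection{The Hodge group and the nef cone}\label{s-hodge}

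Fix finitely many compact K\"ahler manifolds; in each argument we take all those that occur. The circle acts on their cohomology, by $z^{p-q}$ on $H^{p,q}$. The \emph{Hodge group} is the smallest algebraic group over $\Q$ whose real points contain the image of the circle. Let $\fg$ be its real Lie algebra.

The algebra $\fg$ acts by derivations of the cup product, commutes with pullbacks, and preserves rational Hodge substructures. Its invariants are the real linear combinations of Hodge classes. In particular $H^2(X,\R)^\fg=\NS(X)_\R$, and the subspace $\fg H^2(X,\R)$ vanishes on curves. Put
\[
\fk=\fg\cap\fg_\C^{0,0},\qquad \fp=\fg\cap(\fg_\C^{1,-1}\oplus\fg_\C^{-1,1}).
\]
Let $\theta$ be a real $(1,1)$ class. For $y\in\fk$ the class $y\theta$ has type $(1,1)$. For $x\in\fp$ we have $x\theta=\sigma+\bar\sigma$ with $\sigma$ a holomorphic $2$-form, and $x^2\theta$ has type $(1,1)$. Since $\fg_\C^{k,-k}$ kills $H^{1,1}$ for $|k|\geq2$,
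\begin{equation}\label{e-inv}
\fk\theta=\fp\theta=0\quad\Longrightarrow\quad\theta\in\NS(X)_\R .
\end{equation}

\begin{lemma}\label{l-flow}
Let $X$ be a compact K\"ahler manifold, $x\in\fp$, $y\in\fk$ and $s\geq0$. Then $e^{y}$, $e^{-sx^2}$ and $e^{sy^2}$ map $\Nef(X)$ into itself and preserve degrees on curves.
\end{lemma}

\begin{proof}
Each operator changes a class by an element of $\fg H^2(X,\R)$, which gives the last assertion.

Let $V\subset X$ be a subvariety of dimension $d$. The polynomial $P_V(\theta)=\theta^d\cdot V$ on $H^2(X,\R)$ is $\fg$-invariant. Hence $P_V(e^{sy}\theta)$ is constant in $s$. So is $P_V(e^{sx}\theta)$, and differentiating it twice gives
\[
(x^2\theta)\cdot\theta^{d-1}\cdot V+(d-1)\,(x\theta)^2\cdot\theta^{d-2}\cdot V=0 .
\]
With $x\theta=\sigma+\bar\sigma$ this becomes
\begin{equation}\label{e-derivative}
\frac{d}{ds}\Big|_{s=0}P_V(e^{-sx^2}\theta)=2d(d-1)\int_V\sigma\wedge\bar\sigma\wedge\theta^{d-2},
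\end{equation}
which is non-negative if $\theta$ is nef.

Now let $\theta$ be K\"ahler, and let $\theta_s$ be $e^{sy}\theta$ or $e^{-sx^2}\theta$. Suppose that $s_0>0$ is the first time at which $\theta_s$ is not K\"ahler. Then $\theta_{s_0}$ is nef, and $P_V(\theta_{s_0})\geq P_V(\theta)>0$ for all $V$. By \cite{DP04} it is K\"ahler, a contradiction. So the first two operators preserve the K\"ahler cone, and hence the nef cone. Finally, $e^{sy^2}$ is an average of the operators $e^{ty}$, $t\in\R$, with respect to a Gaussian measure.
\end{proof}

The next lemma is our substitute for the Graf--Kirschner decomposition.

\begin{lemma}\label{l-projective}
Let $\varphi:F\to X$ be a morphism from a projective manifold to a compact K\"ahler manifold, and $\beta$ a nef class on $X$. If $\varphi^*\beta\approx D$ for a big $\R$-divisor $D$, then there is a nef class $\beta'\approx\beta$ on $X$ such that $\varphi^*\beta'$ is big.
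\end{lemma}

\begin{proof}
Choose bases $x_i$ of $\fp$ and $y_j$ of $\fk$, and put $\Delta=\sum x_i^2-\sum y_j^2$. By Lemma \ref{l-flow} and the Lie product formula, $\beta_s=e^{-s\Delta}\beta$ is nef and $\beta_s\approx\beta$ for $s\geq0$.

The Hodge structure $H^2(F,\Q)$ has a polarization, which is $\fg$-invariant. For the associated Hodge metric the $x_i$ are symmetric and the $y_j$ are antisymmetric. So $\Delta$ is symmetric and non-negative on $H^{1,1}(F,\R)$, and its kernel is $\NS(F)_\R$ by \eqref{e-inv}. Thus, as $s\to\infty$, the class $\varphi^*\beta_s$ converges to a class in $\NS(F)_\R$ with the same degrees on curves as $D$. This limit is $[D]$. Take $\beta'=\beta_s$ with $s\gg0$.
\end{proof}

For a K\"ahler class $\omega$ on $X$ we put
\[
\cC_\omega=\Nef(X)\cap\big(\omega+\fg H^2(X,\R)\big).
\]
This is a convex set of classes $\theta\approx\omega$, and the operators of Lemma \ref{l-flow} map it into itself.

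\begin{lemma}\label{l-unbounded}
Let $\varphi:N\to X$ be a morphism of compact K\"ahler manifolds, generically finite onto its image. If $\varphi^*\cC_\omega$ is bounded, then $N$ is projective.
\end{lemma}

\begin{proof}
We may assume that $d=\dim N\geq2$. The closure $\cK$ of $\varphi^*\cC_\omega$ is a compact convex set of nef classes, and it contains the big class $\varphi^*\omega$. The function $\theta\mapsto(\theta^d)^{1/d}$ is concave on the nef cone, so the set where it attains its maximum on $\cK$ is compact and convex. The operators $e^y$, $y\in\fk$, preserve this set and so fix its barycenter $\theta$. Hence $\fk\theta=0$.

Let $x\in\fp$ and write $x\theta=\sigma+\bar\sigma$. By maximality and \eqref{e-derivative}, $\sigma\bar\sigma\cdot\theta^{d-2}\leq0$. On a modification of $N$ we have $\theta=\omega'+E$ with $\omega'$ K\"ahler and $E$ effective. Since $\theta$ is nef, $\sigma\bar\sigma\cdot\theta^{d-2}\geq\sigma\bar\sigma\cdot\omega'^{\,d-2}$. Therefore $\sigma=0$.

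By \eqref{e-inv}, the big class $\theta$ lies in $\NS(N)_\R$. So $N$ is Moishezon and K\"ahler, hence projective.
\end{proof}

\subsection{Symplectic factors}\label{s-factors}

\begin{theorem}[{\cite{OAIa}, \cite[Theorem 1.1 and Corollary 1.2]{HL26}}]\label{t-good}
A non-uniruled compact K\"ahler manifold $Y$ has a good minimal model. That is, $Y$ is bimeromorphic to a compact K\"ahler variety $Y_m$ with canonical singularities which has a fibration $h:Y_m\to S$ onto a projective variety, with $K_{Y_m}\sim_\Q h^*H$ for an ample $\Q$-divisor $H$.
\end{theorem}

A general fiber of $h$ has canonical singularities and numerically trivial canonical class. By \cite[Theorem A]{BGL22} it has a quasi-\'etale cover
\begin{equation}\label{e-BB}
\Pi=T\times P\times Z_1\times\dots\times Z_k,
\end{equation}
where $T$ is a torus, $P$ is projective, and the $Z_j$ are non-projective irreducible holomorphic symplectic varieties. Here $P$ collects the Calabi--Yau factors and the projective symplectic ones.

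\begin{definition}
Let $X$ be a compact K\"ahler variety, and $Y$ a smooth model of the base of the MRC fibration of a resolution of $X$. The varieties $Z_j$ in \eqref{e-BB}, for the very general fibers of $h$, are the \emph{non-projective symplectic factors} of $X$. We say that $X$ \emph{satisfies SYZ} if $Y_m$ and these covers can be chosen so that every nef class in $H^2(Z_j,\Q)$ is the pullback of an ample class under a fibration.
\end{definition}

There are no such factors if $X$ is projective or of maximal Albanese dimension. The condition on $Z_j$ is classical in dimension $2$, and it holds for smooth $Z_j$ by \cite{OAIb}.

We recall some facts from \cite[\S\S2, 5, 6]{BL22}. Let $(Z,\sigma)$ be an irreducible holomorphic symplectic variety of dimension $2m$. Then $H^2(Z,\Q)$ is a Hodge substructure of the cohomology of any resolution. It carries the rational Beauville--Bogomolov form $q$, and $u^{2m}$ is a fixed positive multiple of $q(u)^m$ (the Fujiki relation). The form $q$ is positive definite on the real part of $H^{2,0}\oplus H^{0,2}$. On $H^{1,1}$ it is Lorentzian, and there $q(u,v)$ is a fixed positive multiple of $u\cdot v\cdot(\sigma\bar\sigma)^{m-1}$. Every class in the positive cone of $H^{1,1}$ is big on a resolution.

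In particular, if $Z$ is not projective then $q$ is negative semi-definite on $\NS(Z)$. If it is negative definite, then $0$ is the only nef rational class, and the SYZ condition holds trivially.

We also need two facts about rationally connected fibrations.

\begin{theorem}\label{t-rc}
Let $W\to Y$ be a fibration of compact K\"ahler manifolds whose general fiber $F$ is rationally connected.
\begin{enumerate}
\item \cite[Theorem 5.2]{CH20} If $\omega$ is a K\"ahler class on $W$ and $K_F+\omega|_F$ is pseudo-effective, then $K_{W/Y}+\omega$ is pseudo-effective.
\item \cite{Cam81}, \cite{ClH24} If $Y$ is projective, then so is $W$.
\end{enumerate}
\end{theorem}

\subsection{Generalized pairs}

We follow \cite{DHY23} and \cite{HX26}. A generalized klt pair $(X,B+\bbeta)$ with adjoint class $\alpha=K_X+B+\bbeta_X$ is given by a log resolution $\nu:W\to X$ and an equality
\[
K_W+B_W+\beta=\nu^*\alpha .
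\]
Here $\beta=\bbeta_W$ is nef, $B_W$ has simple normal crossings support and coefficients less than $1$, and $B=\nu_*B_W$ is effective. Such an $X$ has rational singularities.

\begin{theorem}[{\cite[Theorems 1.2--1.5]{HX26}}]\label{t-HX}
Let $(X,B+\bbeta)$ be a strongly $\Q$-factorial compact K\"ahler generalized klt pair with adjoint class $\alpha$.
\begin{enumerate}
\item If $\alpha\cdot C\geq0$ for every curve $C$, then $\alpha$ is nef.
\item If $\bbeta_W$ is big, then we can run the $\alpha$-MMP with scaling of a K\"ahler class, and it terminates. It ends with a Mori fiber space, or with a model on which the adjoint class is the pullback of a K\"ahler class under a contraction.
\end{enumerate}
\end{theorem}

\section{Proof of the main results}

We first construct the classes that account for the torus factor in \eqref{e-BB}.

\begin{proposition}\label{p-torus}
Let $f:Y\to S$ be a fibration from a compact K\"ahler manifold to a projective variety. After a generically finite base change and a resolution, the following holds for general $s\in S$. There are an abelian subvariety $A\subset\Alb(Y_s)$ and a closed semipositive $(1,1)$ form $\gamma$ on $Y$ such that $[\gamma]\approx0$, and $\gamma|_{Y_s}$ is bounded below by the pullback of a K\"ahler form on $\Alb(Y_s)/A$.
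\end{proposition}

\begin{proof}
We may assume that $S$ is smooth, and that $f$ is smooth over the complement $S^\circ$ of a simple normal crossings divisor. Let $V=R^1f_*\Q$ on $S^\circ$. A K\"ahler class on $Y$ gives a flat \emph{real} polarization $\psi$ of $V$. By \cite{Sch73} and \cite{Del87}, the local system $V$ is semisimple with quasi-unipotent local monodromy, and its algebra of flat endomorphisms is a constant subvariation of $\End V$. The circle acts on this algebra by automorphisms, so it fixes the central idempotents. Hence the isotypic components $V_i$ of $V$ are subvariations.

\smallskip
\emph{Step 1. If some local monodromy of $V_i$ has infinite order, then $V_i$ is polarizable over $\Q$.}

Let $N\neq0$ be the logarithm of a unipotent power of this monodromy, and $E_i$ the simple $\Q$-algebra of flat endomorphisms of $V_i$. Since $N$ commutes with $E_i$, the set $\{e\in E_i: Ne=0\}$ is a proper two-sided ideal. So it is zero, and it remains zero after tensoring with $\C$.

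If $e\in E_i\otimes\C$ has type $(-1,1)$, its image is a flat subbundle of $V_i^{0,1}$. This subbundle is unitary, so $Ne=0$ and $e=0$. Thus $E_i$ has type $(0,0)$. Every flat real bilinear form on $V_i$ is of the form $\psi(e\,\cdot,\cdot)$, and is therefore compatible with the Hodge structure. A flat rational alternating form close to $\psi$ is then a polarization.

\smallskip
Write $V=V'\oplus V''$, where $V''$ is the sum of the components treated in Step 1. After a base change, the monodromy group of $V'$ is torsion free. Its local monodromies are then trivial, and $V'$ extends to a variation of Hodge structure on $S$. Fix $s\in S^\circ$.

\smallskip
\emph{Step 2. A polarizable variation on $S$.}

Let $E$ be the algebra of flat endomorphisms of $V'$, and let $\cP\subset\Hom(V'_s,V')$ be the local system of $E$-linear maps. It is the kernel of a morphism of variations $\Hom(V'_s,V')\to\Hom(E\otimes V'_s,V')$. So it is a rational variation of weight $0$. It has the real polarization $(a,b)\mapsto\tr(a^*b)$, where $a^*$ is the adjoint for $\psi$.

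By the double commutant theorem, $\cP_s$ is spanned over $\Q$ by monodromy operators. For two such operators, $\tr(a^*b)=\tr(a^{-1}b)\in\Q$. Hence $\cP$ and its dual $\cQ$ are polarized over $\Q$.

\smallskip
\emph{Step 3. The abelian subvariety.}

By a theorem of Deligne \cite[\S2]{Zuc79}, $\mathbb H=H^1(Y,f^*\cQ)$ carries a functorial Hodge structure of weight $1$. Restricting to $Y_s$ and evaluating at $\mathrm{id}\in\cP_s$ gives a morphism of Hodge structures
\[
\rho:\mathbb H\to V_s\otimes\cQ_s=\Hom(\cP_s,V_s)\to V_s .
\]
By the decomposition theorem \cite{Sai90} for $Rf_*\R$ and the projection formula, every monodromy invariant element of $\Hom(\cP_s,V_s)$ comes from $\mathbb H$. For $v\in V'_s$ the map $a\mapsto a(v)$ is such an element. So $\rho(\mathbb H)\supset V'_s$.

Let $U\subset\mathbb H$ consist of the classes that vanish on the normalization $C$ of every curve in $Y$. Each $H^1(C,\cQ)$ is polarizable, and $\mathbb H/U$ embeds in a finite sum of these. So $\mathbb H/U$ is polarizable. Hence so is $V_s/\rho(U)$, being a quotient of $V''_s\oplus \mathbb H/U$. Therefore the subtorus $A\subset\Alb(Y_s)$ with $H^1(A,\Q)=V_s/\rho(U)$ is an abelian variety.

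\smallskip
\emph{Step 4. The form.}

Let $u$ be the harmonic representative of a class in $U^{1,0}$. Then $u=u'+u''$, where $u'$ is a $(1,0)$ form with values in $\cQ^{0,0}$ and $u''$ is a $(0,1)$ form with values in $\cQ^{1,-1}$. These two bundles are orthogonal for the flat Hermitian form $\langle\,,\rangle$ of the polarization, which is positive on the first and negative on the second. Hence
\[
\gamma_u=i\langle u\wedge u\rangle=i\langle u'\wedge u'\rangle+i\langle u''\wedge u''\rangle
\]
is a closed $(1,1)$ form, and both summands are semipositive. It has degree zero on every curve, because $u$ is exact on the normalization.

On $Y_s$, evaluating $u'$ at $\mathrm{id}$ gives the holomorphic $1$-form $\rho(u)$. By the Cauchy--Schwarz inequality, $\gamma_u|_{Y_s}$ is bounded below by a positive multiple of $i\rho(u)\wedge\overline{\rho(u)}$. The forms $\rho(u)$ span the holomorphic $1$-forms of $\Alb(Y_s)/A$. So we may take $\gamma=\sum\gamma_u$, with $u$ running through a basis of $U^{1,0}$.
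\end{proof}

For a symplectic factor we do not obtain a single nef curve-trivial class. Instead we obtain nef classes with fixed degrees on curves which are arbitrarily large along the factor.

\begin{proposition}\label{p-symplectic}
Let $\varphi:M\to Y$ be a morphism of compact K\"ahler manifolds, bimeromorphic onto its image, and let $\omega$ be a K\"ahler class on $Y$. Let $M\to Z\times\Pi'$ be a bimeromorphic morphism, where $\Pi'$ is a compact K\"ahler variety and $Z$ is a non-projective irreducible holomorphic symplectic variety satisfying the SYZ condition.

Then there are a fibration $Z\to Q$ with algebraic general fiber, a K\"ahler class $\lambda$ on $Q$, and a constant $C$ with the following property. For every $\Lambda>0$ there is a nef class $\theta\approx\omega$ on $Y$ such that
\[
\varphi^*\theta\geq\Lambda\lambda-C\varphi^*\omega\quad\text{on }M .
\]
\end{proposition}

\begin{proof}
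We may assume that $\Pi'$ is smooth and that $M$ dominates $\widetilde Z\times\Pi'$, where $\widetilde Z$ is a resolution of $Z$. Let $N$ and $N'$ be general fibers of $M\to\Pi'$ and $M\to\widetilde Z$. They are smooth modifications of $Z$ and $\Pi'$ respectively.

Let $E\subset H^2(Z,\Q)$ be the smallest Hodge substructure whose complexification contains $\sigma$. It is $q$-orthogonal to $\NS(Z)$. The algebra $\fg$ acts trivially on $H^2(\widetilde Z,\Q)/E$ and on the classes of exceptional divisors, and $H^1(\widetilde Z,\Q)=0$. So for $\theta\in\cC_\omega$ we can write
\[
\varphi^*(\theta-\omega)=\delta_\theta+\delta'_\theta,\qquad \delta_\theta\in E_\R^{1,1},\quad\delta'_\theta\in H^{1,1}(\Pi',\R).
\]
The class $\omega|_{N'}+\delta'_\theta$ is nef. Pushing it forward to $\Pi'$, we get $\delta'_\theta\geq-\omega'$ for a class $\omega'$ independent of $\theta$. As $\varphi^*\omega$ is big, there is a constant $C_0$ such that
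\begin{equation}\label{e-lower}
\varphi^*\theta\geq\delta_\theta-C_0\varphi^*\omega\qquad\text{for all }\theta\in\cC_\omega .
\end{equation}

Let $\cD$ be the closure of $\{\delta_\theta:\theta\in\cC_\omega\}$. It is convex and contains $0$. Since $\theta|_N=\omega|_N+\delta_\theta$ and $N$ is not projective, $\cD$ is unbounded by Lemma \ref{l-unbounded}. So its recession cone $\cR$ contains a class $\xi\neq0$. The elements of $\cR$ are nef on $N$, hence lie in the closed positive cone of $Z$. The operators of Lemma \ref{l-flow} map $\omega|_N+\cD$ into itself, so they also map $\cR$ into itself. Let $\omega_Z$ be a K\"ahler class on $Z$, and let $2m=\dim Z$.

\smallskip
\emph{Case 1: $q$ is degenerate on $\NS(Z)$.} Let $L\neq0$ be an isotropic class in $\NS(Z)$. As $q(\xi,L)=0$ and $q(\xi)\geq0$, we may assume after scaling that $\xi=L$. So $L$ is nef. By hypothesis it is the pullback of an ample class $\lambda$ under a fibration $Z\to Q$.

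The Fujiki relation gives $\dim Q=m$, and $L^m\cdot\sigma\bar\sigma\cdot\omega_Z^{m-2}=0$ if $m\geq2$. So $\sigma$ vanishes on a resolution of a general fiber. The image of $H^2(Z,\Q)$ in the cohomology of this resolution then consists of $(1,1)$ classes, and its real span contains a big class. Thus the general fiber is algebraic.

Since $\Lambda L\in\cD$, there is $\theta\in\cC_\omega$ with $\delta_\theta\geq\Lambda L-\omega_Z$. We conclude by \eqref{e-lower}.

\smallskip
\emph{Case 2: $q$ is negative definite on $\NS(Z)$.} We claim that $q(\cdot,\xi)$ is not bounded above on $\cD$. Suppose that it is. Then $q(\xi',\xi)\leq0$ for all $\xi'\in\cR$, so $q(\xi)=0$ and $\cR=\R_{\geq0}\xi$.

For $x\in\fp$ it follows that $x^2\xi\in\R\xi$, so $q(x\xi,x\xi)=-q(x^2\xi,\xi)=0$. As $x\xi$ is a real class in $H^{2,0}\oplus H^{0,2}$, we get $x\xi=0$.

For $y\in\fk$ we have $y\xi=a\xi$ for some $a\in\R$. Consider the linear function
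\[
\ell(\theta)=\int_N\theta\cdot\xi\cdot(\sigma\bar\sigma)^{m-1}.
\]
It is bounded above on $\cC_\omega$, because $\ell(\theta)-\ell(\omega)$ is a fixed positive multiple of $q(\delta_\theta,\xi)$. Also $\ell(\omega)>0$, because $\omega|_N$ is big, $\xi$ is nef and $q(\omega_Z,\xi)>0$. Since $y$ preserves $\C\sigma$ and $q$, it kills $\sigma\bar\sigma$. Hence $\ell(e^{ty}\omega)=e^{-ta}\ell(\omega)$ for all $t\in\R$, which forces $a=0$.

By \eqref{e-inv}, $\xi\in\NS(Z)_\R$. This contradicts $q(\xi)=0$, and the claim follows.

Take $Q=Z$ and $\lambda=\omega_Z$. Given $\Lambda$, choose $\delta\in\cD$ with $q(\delta-\Lambda\lambda,\xi)>0$. For $R\gg0$ the class $\delta+R\xi-\Lambda\lambda$ lies in the positive cone, and $\delta+R\xi\in\cD$. The positive cone is open and consists of big classes. So $\delta_\theta\geq\Lambda\lambda$ for some $\theta\in\cC_\omega$, and again we conclude by \eqref{e-lower}.
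\end{proof}

To apply Proposition \ref{p-torus} we have to realize the covers \eqref{e-BB} as fibers.

\begin{lemma}\label{l-cover}
Let $h:Y_m\to S$ be as in Theorem \ref{t-good}. For very general $s$, fix a quasi-\'etale cover $\Pi_s$ of the fiber $F_s$. Then there is a generically finite surjective morphism $Y'\to Y_m$ from a compact K\"ahler manifold with the following property. If $Y'\to S'$ is the Stein factorization of $Y'\to S$, then the set of points of $S'$ whose fiber is bimeromorphic to some $\Pi_s$ is not contained in a countable union of proper subvarieties.
\end{lemma}

\begin{proof}
Choose a dense Zariski open set $S^\circ\subset S$ over which the smooth locus $U$ of $h^{-1}(S^\circ)$ is a smooth fiber bundle, with fibers $U_s$. Shrinking $S^\circ$, we may assume that it is an Artin neighborhood. Then $S^\circ$ is aspherical and its fundamental group is good in the sense of Serre. So the sequence
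\[
1\to\pi_1(U_s)\to\pi_1(U)\to\pi_1(S^\circ)\to1
\]
is exact. As $\pi_1(U_s)$ is finitely generated, it remains exact after profinite completion \cite[I.2.6]{Ser97}.

The cover $\Pi_s\to F_s$ is \'etale over $U_s$, and corresponds to a subgroup $K\subset\pi_1(U_s)$ of finite index. By the above, there is a normal subgroup $\Gamma\subset\pi_1(U)$ of finite index with $\Gamma\cap\pi_1(U_s)\subset K$. Then $\Gamma K\cap\pi_1(U_s)=K$. So one component of the preimage of $U_s$, in the cover of $U$ given by $\Gamma K$, is a dense Zariski open subset of $\Pi_s$.

There are only countably many finite \'etale covers of $U$. Hence one of them works for a set of points $s$ which is not contained in a countable union of proper subvarieties. Extend it to a finite cover of $Y_m$ by the Grauert--Remmert theorem, and let $Y'$ be a resolution.
\end{proof}

We can now prove the positivity theorem.

\begin{proof}[Proof of Theorem \ref{t-big}]
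By Lemma \ref{l-descent}(1) we may replace $W$ by a modification. So we may assume that the MRC fibration is a morphism $W\to Y$ onto a compact K\"ahler manifold, and that $Y$ dominates a good minimal model $Y_m$ as in the SYZ hypothesis. Let $S$ and $H$ be as in Theorem \ref{t-good}.

\smallskip
\emph{Step 1. Reduction to a statement over $S$.} A very general fiber $F_0$ of $W\to Y$ is rationally connected. So it is projective with $h^{2,0}=0$, and $\beta|_{F_0}$ is big by hypothesis. Choose $t_0\geq0$ such that $K_{F_0}+t_0\beta|_{F_0}$ is big. Applying Theorem \ref{t-rc}(1) to K\"ahler classes decreasing to $t_0\beta$, we get
\[
K_W+t_0\beta\geq K_Y\geq H .
\]
It therefore suffices to find $\Lambda,a>0$ and $\delta\approx0$ such that $\Lambda\beta+aH+\delta$ is big. By Lemma \ref{l-descent}(2), it is enough to do this on a generically finite cover of $W$.

\smallskip
\emph{Step 2. Choice of a fiber.} Apply Lemma \ref{l-cover} to the covers \eqref{e-BB}, and then make the base change of Proposition \ref{p-torus}. Call the result $Y'\to S'$; we may assume that $Y'$ dominates $Y$. Let $W'$ be a K\"ahler resolution of the main component of $W\times_YY'$. Put $n=\dim W'$, $b=\dim S'$ and $d=n-b$. If $d=0$ then $H$ is big on $W'$ and we are done, so assume that $d>0$.

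By Lemma \ref{l-cover} we can choose a very general point $s\in S'$ such that $Y'_s$ is bimeromorphic to
\[
\Pi=T\times P\times Z_1\times\dots\times Z_k,
\]
with each $Z_j$ satisfying the SYZ condition. Fix a K\"ahler class $\omega_Y$ on $Y'$, and a K\"ahler class $\omega$ on $W'$ such that $\omega-k\omega_Y$ is nef. Let $M$ be a smooth K\"ahler modification of $W'_s$ which dominates $\Pi$. The class $\omega$ is nef and big on $M$.

Proposition \ref{p-torus} gives a nef class $\gamma\approx0$ on $Y'$ and an abelian subvariety of $\Alb(Y'_s)$. Let $A\subset T$ be its image, which is again an abelian variety. Then
\begin{equation}\label{e-torus}
\gamma\geq\lambda_0\quad\text{on }M
\end{equation}
for some K\"ahler class $\lambda_0$ on $T/A$.

Proposition \ref{p-symplectic}, applied to a common resolution of $Y'_s$ and $\Pi$, gives fibrations $Z_j\to Q_j$ and K\"ahler classes $\lambda_j$ on $Q_j$. Moreover, there is a constant $C$ such that for every $\Lambda>0$ we have nef classes $\theta_j\approx\omega_Y$ on $Y'$ with
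\begin{equation}\label{e-sympl}
\theta_1+\dots+\theta_k\geq\Lambda(\lambda_1+\dots+\lambda_k)-C\omega\quad\text{on }M .
\end{equation}

\smallskip
\emph{Step 3. The remaining directions are algebraic.} Put $Q=T/A\times Q_1\times\dots\times Q_k$, with the K\"ahler class $\lambda=\lambda_0+\dots+\lambda_k$. A general fiber of $\Pi\to Q$ is a product of algebraic varieties, and it has canonical singularities and numerically trivial canonical class.

A very general fiber $F$ of $M\to Q$ maps onto such a variety with rationally connected general fibers. So $F$ is projective by Theorem \ref{t-rc}(2). If $\dim F>0$, then $F$ is uniruled or has Kodaira dimension zero. It maps generically finitely onto a subvariety of $W$ through a very general point, and this subvariety is algebraic and not of general type.

By hypothesis and Lemma \ref{l-projective}, there is a nef class $\beta'\approx\beta$ on $W'$ which is big on $F$. (If $F$ is a point, take $\beta'=\beta$.) The classes $\beta'$ and $\lambda$ are nef on $M$, and
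\[
(\beta'+\lambda)^d\geq\beta'^{\,\dim F}\cdot\lambda^{\dim Q}>0 .
\]
So $\beta'+\lambda$ is big by \cite{DP04}. Thus there is $c>0$ such that
\begin{equation}\label{e-alg}
\beta'+\lambda\geq c\,\omega\quad\text{on }M .
\end{equation}

\smallskip
\emph{Step 4. From the fiber to $W'$.} The constants $c$ and $C$ do not depend on $\Lambda$. Choose $\Lambda$ with $c\Lambda-C>d$, and put
\[
\Theta=\Lambda\beta'+\Lambda\gamma+\theta_1+\dots+\theta_k .
\]
This is a nef class on $W'$, and $\Theta\approx\Lambda\beta+k\omega_Y$. By \eqref{e-torus}, \eqref{e-sympl} and \eqref{e-alg}, $\Theta\geq(c\Lambda-C)\omega$ on $M$. In particular $\Theta$ is big on $M$, and
\[
\Theta^d\cdot W'_s\ \geq\ (c\Lambda-C)\,\Theta^{d-1}\cdot\omega\cdot W'_s\ >\ d\,\Theta^{d-1}\cdot\omega\cdot W'_s .
\]
Now $(\Theta+aH)^n-n(\Theta+aH)^{n-1}\cdot\omega$ is a polynomial in $a$ of degree at most $b$. The coefficient of $a^b$ is
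\[
\binom nb\,(H^b\cdot S')\,\big(\Theta^d-d\,\Theta^{d-1}\cdot\omega\big)\cdot W'_s>0 .
\]
By Theorem \ref{t-morse}, $\Theta+aH-\omega$ is big for $a\gg0$. Hence so is
\[
\Theta+aH-k\omega_Y\approx\Lambda\beta+aH .
\]
By Step 1 this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $\alpha=K_X+B+\bbeta_X$, and write $K_W+B_W+\beta=\nu^*\alpha$ on a log resolution. The negative part $E$ of $B_W$ is $\nu$-exceptional. By Theorem \ref{t-big} and Lemma \ref{l-descent}(1), there are $t>0$ and a curve-trivial class $\delta$ on $X$ such that $K_W+t\beta+\nu^*\delta$ is big. Adding $\beta$ and the effective divisor $B_W+E$, we see that $\nu^*(\alpha+\delta)+E+t\beta$ is big.

Replacing $W$ by a higher model and $E$ by its pullback, we may write
\[
\nu^*(\alpha+\delta)+E+t\beta=\omega'+G,
\]
where $\omega'$ is K\"ahler, $G$ is an effective $\R$-divisor, and the union of the supports of $B_W$, $G$ and $E$ has simple normal crossings. For $0<\epsilon\ll1$ put $\alpha'=(1+\epsilon)\alpha+\epsilon\delta$. Then
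\[
\nu^*\alpha'=K_W+(B_W+\epsilon G-\epsilon E)+\big((1-\epsilon t)\beta+\epsilon\omega'\big).
\]
So $\alpha'$ is the adjoint class of a generalized klt pair on $X$ whose nef part is K\"ahler on $W$. Theorem \ref{t-HX}(2) applies to this pair.

It remains to compare the two programs, as in \cite{DH24}. Since $\alpha'\approx(1+\epsilon)\alpha$, the flips, divisorial contractions and Mori fiber spaces for $\alpha$ and for $\alpha'$ are the same. By Lemma \ref{l-descent}(1), $\delta$ descends along a flipping or divisorial contraction and induces a curve-trivial class on the next model. Hence $\alpha'_i\approx(1+\epsilon)\alpha_i$ on every model $X_i$.

Let $\omega$ be the scaling class, and let $\tau\geq0$ be at most the previous scaling number. Then $\alpha_i+\tau\omega_i$ and $\alpha'_i+\tau(1+\epsilon)\omega_i$ are both adjoint classes of generalized klt pairs, and their degrees on curves are proportional. By Theorem \ref{t-HX}(1), one of them is nef if and only if the other is. Thus an $\alpha$-MMP with scaling of $\omega$ is the same as an $\alpha'$-MMP with scaling of $(1+\epsilon)\omega$. So it exists and terminates.

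If it ends with a Mori fiber space, then the adjoint class is negative on a covering family of curves, and $\alpha$ is not pseudo-effective. Otherwise, on the last model $X'$ we have $\alpha'_{X'}=(1+\epsilon)g^*\omega_Z$ for a contraction $g$ and a K\"ahler class $\omega_Z$. Then $\alpha_{X'}\approx g^*\omega_Z$, and $\alpha_{X'}$ is nef by Theorem \ref{t-HX}(1). So $X'$ is a minimal model and $\alpha$ is pseudo-effective.
\end{proof}

\begin{corollary}\label{c-bpf}
Let $X$ be a compact K\"ahler manifold satisfying SYZ, and $\alpha$ a nef class such that $\alpha-K_X$ is nef and algebraically big. Then there are a contraction $g:X\to Z$ and a K\"ahler class $\omega_Z$ with $\alpha\approx g^*\omega_Z$. In particular, $g$ contracts exactly the $\alpha$-trivial curves.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t-main} with $B=0$ and nef part $\alpha-K_X$. As $\alpha$ is nef, the program has no steps.
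\end{proof}

\begin{remark}\label{r-sharp}
Let $X$ be a simple two-dimensional torus and $\alpha$ the class of a semipositive Hermitian form of rank one. Then $\alpha=\alpha-K_X$ is nef and not semiample.

If $X$ is not algebraic, it contains no curves, so $\alpha$ is algebraically big. Thus $\approx$ cannot be replaced by an equality in Corollary \ref{c-bpf}.

If $X$ is an abelian surface with real multiplication, we can take $\alpha\in\NS(X)_\R$. Then $\alpha$ is positive on every curve but not ample. The conclusion of Corollary \ref{c-bpf} would give $\alpha\approx\omega$ with $\omega$ K\"ahler, which is impossible by \cite[Proposition 4.5]{GK20}. So bigness along algebraic subvarieties cannot be omitted.
\end{remark}

\section{Applications}

We consider the manifolds on which every nef class is algebraically big. They include those that are not covered by curves, and in particular all simple manifolds of dimension at least two. For them the transcendental minimal model program holds with no positivity assumption.

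\begin{theorem}\label{t-canonical}
Let $X$ be a compact K\"ahler manifold satisfying SYZ. The following are equivalent.
\begin{enumerate}
\item Every positive-dimensional algebraic subvariety through a very general point is of general type.
\item $K_X+\delta$ is big for some curve-trivial class $\delta$.
\end{enumerate}
If they hold, then so do the following.
\begin{enumerate}
\item[(a)] Every strongly $\Q$-factorial compact K\"ahler generalized klt pair bimeromorphic to $X$ has a minimal model, on which the null curves of the adjoint class can be contracted.
\item[(b)] There is a unique bimeromorphic K\"ahler model $X_{\rm can}$ of $X$ with canonical singularities such that $K_{X_{\rm can}}$ is nef and has positive degree on every curve. In particular, every bimeromorphic self-map of $X$ induces an automorphism of $X_{\rm can}$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) is Theorem \ref{t-big} with $\beta=0$. Conversely, let $F$ be a projective resolution of an algebraic subvariety through a very general point. This subvariety is a general member of a covering family, so $K_F\geq K_X|_F$. By (2), $K_F+\delta|_F$ is big. Its algebraic part $K_F$ is then big by \cite[\S2.2]{DH24}.

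Now assume (1). Then $X$ is not uniruled, and every nef class on every smooth model of $X$ is algebraically big. So (a) follows from Theorem \ref{t-main}.

For (b), apply Theorem \ref{t-main} to $X$ with $B=0$ and $\bbeta=0$. We get a terminal minimal model $X'$ and a contraction $g:X'\to Z$ of exactly the $K_{X'}$-trivial curves. In the proof of that theorem, $\alpha'=K_X+\epsilon(K_X+\delta)$ is big, so $g$ is bimeromorphic. In particular its fibers are connected by chains of curves.

By the negativity lemma, any two models of $X$ with canonical singularities and nef canonical class are crepant to each other. So $K_{X'}$ is semiample by Theorem \ref{t-good}. The associated morphism contracts the fibers of $g$, and hence factors through $g$. Therefore $K_Z$ is $\Q$-Cartier and nef, and $K_{X'}=g^*K_Z$. Thus $Z$ has canonical singularities. Every curve in $Z$ is the image of a curve in $X'$, so $K_Z$ is positive on it. We take $X_{\rm can}=Z$.

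Let $Z'$ be another such model, and let $p:V\to Z$ and $p':V\to Z'$ be a common resolution. Then $p^*K_Z=p'^*K_{Z'}$. So $p$ and $p'$ contract the same curves, namely those on which this class vanishes. Their fibers are connected by chains of curves, so by the rigidity lemma $Z\dashrightarrow Z'$ is an isomorphism.
\end{proof}

\end{document}
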